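\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}
\newcommand\med{\operatorname{med}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Dgm{\operatorname{Dgm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{algorithm}[1]{\begin{center}\rule{140mm}{0.3mm}\\\textsc{#1}\end{center}}{\begin{center}\rule{140mm}{0.3mm}\end{center}}

\title{Recovering manifolds and scalar fields from distances with outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We want to recover a closed Riemannian manifold $M$, and the persistence diagram of a function on $M$, from a table of geodesic distances in which an adversary rewrites a constant fraction $\eta$ of every row. Such an adversary can control all the short distances, on which topological inference relies.

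We show that the damage can be undone. For every $\eta<1/4$ and $\tau>0$, a polynomial-time algorithm recovers all distances between the sample points with error $O((s+\eps^2)^{1-\tau})$, where $\eps$ is the sampling radius and $s$ bounds the error of the honest entries. A bounded number of measurements per point suffices. The constant $1/4$ is optimal, because beyond it a manifold cannot be told from its double covers. For a generic metric we find the exact radius of unique decoding. It is $(k-1)/(2k)$, where $k$ is the least index of a proper subgroup of $\pi_1(M)$. If the metric is known to be generic, then $M$ can be recovered in polynomial time for every $\eta<1/2$. Below $1/4$, we deduce that the persistence diagram of a scalar field can be estimated at the same rate as from clean data.
\end{abstract}

\section{Introduction}

Sensors are scattered over an unknown terrain. Each one records some quantity, and uses travel times to estimate how far it is from other sensors. Some of these estimates are gross errors, because a signal has bounced or a node has lied. How many such errors does it take before the shape of the terrain, and the topology of the recorded quantity, are lost?

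Formally, we have a Riemannian manifold $M$, a function $f:M\to\R$ and a finite sample $P\subset M$, and we want the persistence diagram of $f$. Chazal, Guibas, Oudot and Skraba~\cite{CGOS} approximate this diagram when all values and all distances have small errors. Buchet, Chazal, Dey, Fan, Oudot and Wang~\cite{BCDFOW} allow outliers among the values and among the points. Their method still reads the distances between points off an ambient space, and trusts them when it selects nearest neighbours and builds Rips complexes.

Outliers among the distances themselves look much more harmful. In a large sample, an adversary who may change one percent of each row of the distance matrix can change \emph{every} distance below some fixed scale. Neighbourhoods then mean nothing, and the Rips complexes below that scale are arbitrary. The remaining entries come from an unknown metric with infinitely many degrees of freedom. One might therefore expect, as with the distance to a measure~\cite{CCM}, a loss of resolution comparable to the radius of a ball holding one percent of the data.

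There is no such loss. Riemannian distances behave like an error-correcting code, and the number of errors that can be corrected is governed by the fundamental group.

\paragraph*{Contributions.}
In our model each sensor reports its distances to $m$ \emph{beacons} whose positions are also unknown. The beacons may be the sensors themselves. In each row a fraction $\eta$ of the entries is arbitrary, and the others have error at most $s$. The adversary sees everything before choosing the entries to corrupt and their values.
\begin{enumerate}
\item For $\eta<1/4$ we recover every distance between the $n$ sensors of an $\eps$-sample, with error $O((s+\eps^2)^{1-\tau})$ for any fixed $\tau>0$ (Theorem~\ref{thm:quarter} and Corollary~\ref{cor:random}). This holds on every smooth closed manifold. The exponent of $s$ cannot exceed $1$ even without outliers. It is enough to have a number of random beacons that does not depend on $n$, and the running time is then $O(n^3)$.
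\item For $\eta>1/4$, even the Betti numbers cannot be recovered in general. For an open dense set of metrics on any $M$, the exact radius of unique decoding is $(k-1)/(2k)$, where $k$ is the least degree of a nontrivial connected finite cover of $M$. It is $1/2$ if there is no such cover (Theorem~\ref{thm:radius}).
\item Given the promise that the metric lies in this open dense set, we recover $M$ in polynomial time for all $\eta<1/2$, which is again optimal (Theorem~\ref{thm:half}).
\item For $\eta<1/4$ we approximate the Rips diagram of $M$ and the diagram of $f$, with outliers in the distances and in the values at once (Theorem~\ref{thm:combined}).
\end{enumerate}
The source of redundancy is that the gradient of a distance function is a unit vector. The gradients of the distances to all beacons therefore lie on one quadric, and any positive fraction of them determines it. The difficulty is to use this when we have no coordinates, no neighbourhoods, and no row or column known to be clean. Our main tool is Lemma~\ref{lem:rigid}. It says that \emph{any} local model that obeys the unit-gradient equation and explains enough of the table is almost isometric to a piece of $M$.

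The algorithms take a priori regularity bounds as input, and their constants are very large. We make no claim about practical efficiency.

\paragraph*{Related work.}
The closest work reconstructs a manifold from noisy intrinsic distances. Fefferman, Ivanov, Lassas and Narayanan~\cite{FILN} treat independent centred errors and entries missing at random. Fefferman, Marty and Ren~\cite{FMR} and Huang, Jiradilok and Mossel~\cite{HJM} allow more general random observations, whose expectation is a function of the true distance. These methods average the noise away. For tables of distances to a set of marker points, uniqueness and stability are known when all errors are small~\cite{FILLN,PS}. Parthasarathy, Sivakoff, Tian and Wang~\cite{PSTW} approximate the metric of a proximity graph after random insertions and deletions of edges.

Gross errors have been studied for Euclidean distances~\cite{BFGRS,KTC}, where the model has finitely many parameters per point. They are also the subject of metric repair~\cite{GJ}, which seeks a metric that differs from the data in few entries. We know of no earlier result that recovers a general Riemannian manifold when a constant fraction of the distances is adversarial.

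Several of our ingredients are borrowed. Using distance functions as coordinates, and reading the metric off their unit gradients, is classical in inverse problems~\cite{KKL}. Rows of the table are compared in $L^2$ in~\cite{FILN}; we use a median instead. Local polynomial models of manifolds appear in~\cite{AL}, and passing from local to global distances by shortest paths goes back to Isomap~\cite{TSL}. The median filter for function values is that of~\cite{BCDFOW}.

\section{Preliminaries}

\paragraph*{Manifolds and distance functions.}
All manifolds are smooth, closed and connected, of dimension $d\ge2$. We write $g$ for the metric tensor, $d_M$ for the geodesic distance, $B_M(x,r)$ for open balls and $\varrho(M)$ for the strong convexity radius. The closed ball of radius $r$ about the origin of $\R^d$ is $B(r)$. A set $P\subset M$ is an \emph{$\eps$-sample} if the balls $B_M(p,\eps)$, $p\in P$, cover $M$.

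The cut locus of a point has measure zero, and $d_M$ is smooth on the open set of pairs $x\ne y$ with $y$ outside the cut locus of $x$. Let $G(u)$ be the inverse of the matrix of $g$ in normal coordinates $u$. Gauss's lemma and the eikonal equation state that
\begin{equation}\label{eq:basic}
G(u)\,u=u\qquad\text{and}\qquad \nabla D^{\top}G\,\nabla D=1,
\end{equation}
the latter wherever a distance function $D=d_M(\cdot,y)$ is smooth.

\paragraph*{Persistent homology.}
Homology has coefficients in a field. We write $\Dgm f$ for the persistence diagram of the sublevel sets of $f$, and $d_B$ for the bottleneck distance. The Rips complex $R_\delta(X)$ consists of the finite subsets of $X$ of diameter less than $\delta$. The Rips diagrams of two compact metric spaces are at bottleneck distance at most twice their Gromov--Hausdorff distance~\cite{CdSO}.

\paragraph*{Nested filtrations.}
Let $\hat d$ be a metric on $P$, let $\hat f:P\to\R$, and put $P_t=\{p:\hat f(p)\le t\}$. The images of the maps $H_*(R_\delta(P_t))\to H_*(R_{\delta'}(P_t))$ form a persistence module in $t$. Call its diagram $\Dgm_{\delta,\delta'}(\hat d,\hat f)$.

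\begin{theorem}[\cite{CGOS}; see {\cite[Theorem 2.4]{BCDFOW}}]\label{thm:cgos}
Let $f$ be $c$-Lipschitz and let $P$ be an $\eps$-sample. Suppose that $d_M\le\hat d\le d_M+\nu$ and $|\hat f-f|\le\xi$ on $P$. If $\delta\ge\nu+2\eps$ and $\nu+2\delta\le\delta'<\varrho(M)$, then
$d_B(\Dgm f,\Dgm_{\delta,\delta'}(\hat d,\hat f))\le c\delta'+\xi$.
\end{theorem}
The cited statement is the case $\xi=0$. Changing the values by at most $\xi$ gives a $\xi$-interleaved module.

\section{Metric Noise}\label{sec:metric}

\subsection{Sampling condition}

Let $P\subset M$ be a set of $n$ sensors, let $Y=(y_1,\dots,y_m)$ be a list of beacons in $M$, and put $D_j=d_M(\cdot,y_j)$. The algorithm sees only a table of real numbers $a(p,j)$.

\begin{definition}
The table is an \emph{$(\eta,s)$-table} if, for every $p\in P$, at least $(1-\eta)m$ indices $j$ satisfy $|a(p,j)-D_j(p)|\le s$. These entries are called \emph{accurate}. The table is \emph{complete} if $Y=P$.
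\end{definition}

Nothing is assumed about the columns. For instance, a beacon may give wrong answers to all the sensors in some region. We do need the beacons to be spread out, in the following sense. Fix an integer $\ell\ge2$ and numbers $0<\gamma\le1/10$ and $L\ge2$.

\begin{definition}\label{def:regular}
The pair $(M,Y)$ is \emph{$(\ell,\gamma,L)$-regular} if the following hold.
\begin{itemize}
\item[(R1)] The diameter of $M$ is at most $L$ and its injectivity radius is at least $1/L$. In normal coordinates on any ball $B_M(x,1/L)$, the eigenvalues of $G$ lie in $[1/2,2]$, and its partial derivatives of order at most $\ell+1$ are bounded by $L$.
\item[(R2)] Let $R_x$ be the set of $j$ for which $D_j$ is smooth on $B_M(x,1/L)$, with partial derivatives of orders $1,\dots,\ell+1$ bounded by $L$ in these coordinates. For every $x$ and every quadratic form $Q$ of operator norm $1$, all but at most $\gamma m$ indices $j$ belong to $R_x$ and satisfy $|Q(\nabla D_j(x))|\ge1/L$.
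\item[(R3)] For all $x,x'\in M$, all but at most $\gamma m$ indices $j$ satisfy $|D_j(x)-D_j(x')|\ge d_M(x,x')/L$.
\end{itemize}
\end{definition}

This places no restriction on the manifold. For any $M$, $\ell$ and $\gamma$ there is an $L$ such that $m$ random beacons are regular, except with probability exponentially small in $m$ (Proposition~\ref{prop:random}).

\paragraph*{Standing assumptions.}
In the rest of this section, $(M,Y)$ is $(\ell,\gamma,L)$-regular, $P$ is an $\eps$-sample, and $a$ is an $(\eta,s)$-table. The algorithm is given $d,\ell,\gamma,L,\eta$ and a scale $r$ such that
\begin{equation}\label{eq:scale}
s+\eps^2\le r^{\ell+2},\qquad r\le r_0 .
\end{equation}
The number $r_0>0$ is a small enough constant. All constants, including those in $O(\cdot)$, depend only on $d,\ell,\gamma,L$. Note that $s,\eps\le r^2$.

\subsection{Local models}

We start with a discrete inequality of Remez type.

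\begin{lemma}\label{lem:remez}
For every $\beta>0$ there are $\theta\in(0,1]$ and $C$, depending only on $\beta,d,\ell$, with the following property. If $U\subset B(1)$ consists of at least $\beta\theta^{-d}$ points at mutual distances at least $\theta$, then every polynomial $F$ of degree at most $\ell$ satisfies
$\sup_{B(4)}(|F|+|\nabla F|)\le C\max_U|F|$.
\end{lemma}

\begin{proof}
Normalise $F$ so that the left-hand side is $1$. The normalised polynomials form a compact set, and each has a zero set of measure zero. Hence there is $\theta\in(0,1]$ such that, for all of them,
$\vol\{u\in B(2):|F(u)|\le\theta\}<\beta\vol B(1/2)$.
The open balls of radius $\theta/2$ about the points of $U$ are disjoint, and their total volume is at least $\beta\vol B(1/2)$. So one of them contains a point where $|F|>\theta$. At its centre, $|F|\ge\theta/2$.
\end{proof}

By (R1) and a volume comparison, there is a constant $\kappa>0$ such that, for every $\theta\in(0,1]$,
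\begin{equation}\label{eq:pack}
\text{covering a ball of radius $r/(4L)$ by balls of radius $4L\theta r$ takes at least $\kappa\theta^{-d}$ balls.}
\end{equation}
We fix $\theta$ by applying Lemma~\ref{lem:remez} with $\beta=\gamma^{d+2}\kappa$, and we put
\[
N=\lceil\kappa\theta^{-d}\rceil,\qquad e=(1+Ld^{\ell+1})\,r^{\ell+1}.
\]
Thus $\theta$ and $N$ are constants.

\begin{definition}
A \emph{model} consists of the following polynomials in $u\in\R^d$, all of whose non-constant coefficients are bounded by $L$:
\begin{itemize}
\item a symmetric $d\times d$ matrix $H(u)$ of degree less than $\ell$, with $H(0)=I$ and $H(u)u=u$;
\item functions $b_1,\dots,b_m$ of degree at most $\ell$, such that $\nabla b_j^\top H\,\nabla b_j-1$ has no term of degree less than $\ell$.
\end{itemize}
The model \emph{places} a sensor $p$ at $u\in B(r)$ if $|a(p,j)-b_j(u)|\le e$ for at least $(1-\eta-\gamma)m$ indices $j$. A \emph{patch} on a set $W$ of $N$ sensors is a model together with positions $u_w$, $w\in W$, at mutual distances at least $\theta r$, such that the model places each $w$ at $u_w$.
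\end{definition}

Whether something is a patch can be checked from the table alone. The next two lemmas show that patches exist, and that none of them is misleading.

\begin{lemma}\label{lem:exist}
For each $x\in M$ there is a model that places every sensor $p$ with $d_M(x,p)\le r$ at its normal coordinates about $x$. Any $N$ such sensors at mutual distances at least $2\theta r$ carry a patch with this model and these positions.
\end{lemma}

\begin{proof}
Let $H$ be the Taylor polynomial of $G$ of degree $\ell-1$. For $j\in R_x$, let $b_j$ be the Taylor polynomial of $D_j$ of degree $\ell$. For the other indices, repeat one of these polynomials. Expanding~\eqref{eq:basic} shows that this is a model. If $j\in R_x$ and $a(p,j)$ is accurate, Taylor's formula gives $|a(p,j)-b_j(u_p)|\le e$. There are at least $(1-\eta-\gamma)m$ such indices. The positions are separated because $d_M(p,q)\le\sqrt2\,|u_p-u_q|$ by (R1).
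\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Suppose that $\eta\le1/2-\sqrt\gamma$, and put $\alpha=1-2\eta-\gamma$. For every patch on a set $W$, there are a sensor $x\in W$, a set $K$ of at least $(\alpha-2\gamma)m$ indices, and a smooth map $\varphi:B(4r)\to B_M(x,O(r))$ with the following properties. The derivatives of $\varphi$ of orders $1,\dots,\ell+1$ are $O(1)$ in normal coordinates at $x$, and
\begin{enumerate}
\item[(a)] $D_j\circ\varphi=b_j+O(r^{\ell+1})$ on $B(4r)$, for every $j\in K$;
\item[(b)] $\varphi^*g=H^{-1}+O(r^\ell)$ on $B(4r)$;
\item[(c)] $d_M(\varphi(0),\varphi(u))=|u|+O(r^{\ell+1})$ for every $u\in B(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypothesis gives $\alpha^2\ge2\gamma$ and $\alpha>3\gamma$. For $w\in W$, let $A_w$ be the set of indices $j$ such that $a(w,j)$ is accurate and within $e$ of $b_j(u_w)$. Then
\begin{equation}\label{eq:agree}
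|A_w|\ge\alpha m,\qquad\text{and}\qquad |D_j(w)-b_j(u_w)|\le2e\quad\text{for }j\in A_w .
\end{equation}

\emph{Step 1: many sensors of the patch are close together.}
By the Cauchy--Schwarz inequality,
\[
\sum_{w,w'\in W}|A_w\cap A_{w'}|=\sum_j\#\{w:j\in A_w\}^2\ge\alpha^2N^2m .
\]
So some $x\in W$ satisfies $\sum_w|A_x\cap A_w|\ge\alpha^2Nm$. The set $W_0=\{w:|A_x\cap A_w|>\gamma m\}$ then has at least $(\alpha^2-\gamma)N\ge\gamma N$ elements. For $w\in W_0$, condition (R3) provides $j\in A_x\cap A_w$ with
\[
d_M(x,w)\le L\,|D_j(x)-D_j(w)|\le L\,(|b_j(u_x)-b_j(u_w)|+4e)=O(r).
\]
From now on we use normal coordinates at $x$. For $j\in R_x$ we write $v_j=\nabla D_j(x)$, a unit vector.

\emph{Step 2: many of them agree on a coordinate system.}
Call $(j_1,\dots,j_d)\in R_x^d$ a \emph{frame} if each $v_{j_i}$ is at distance at least $L^{-1/2}$ from the span of the preceding ones. Given fewer than $d$ vectors, take a unit vector $\zeta$ orthogonal to them and apply (R2) to $Q(v)=\langle\zeta,v\rangle^2$. This leaves at least $(\alpha-\gamma)m\ge\gamma m$ choices in $A_w$ for the next index. So each $A_w$ contains at least $(\gamma m)^d$ frames, out of $m^d$ tuples. By averaging, one frame $\mathcal J$ is contained in $A_w$ for all $w$ in a set $W_1\subset W_0$ with $|W_1|\ge\gamma^{d+1}N$.

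The map $\psi=(D_j)_{j\in\mathcal J}$ has Jacobian determinant at least $L^{-d/2}$ in absolute value at $x$, and bounded derivatives up to order $\ell+1$. By the inverse function theorem, it is injective on a ball of constant radius about $x$. Its inverse is defined on a ball of constant radius about $\psi(x)$, with bounded derivatives up to order $\ell+1$.

Put $b_{\mathcal J}=(b_j)_{j\in\mathcal J}$. For $w\in W_1$ we have $b_{\mathcal J}(u_w)=\psi(w)+O(e)=\psi(x)+O(r)$. Hence $b_{\mathcal J}$ maps $B(4r)$ to within $O(r)$ of $\psi(x)$, and we can define
\[
\varphi=\psi^{-1}\circ b_{\mathcal J}.
\]
This map has the stated image and derivative bounds, and $d_M(\varphi(u_w),w)=O(e)$ for $w\in W_1$.

\emph{Step 3: popular beacons are modelled correctly.}
Let $K$ consist of the $j\in R_x$ that lie in $A_w$ for at least $\gamma|W_1|$ sensors $w\in W_1$. Counting the pairs $(w,j)$ with $w\in W_1$ and $j\in A_w\cap R_x$ gives
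\[
(\alpha-\gamma)m\,|W_1|\le|K|\,|W_1|+\gamma m\,|W_1| .
\]
So $|K|\ge(\alpha-2\gamma)m>\gamma m$.

Fix $j\in K$ and put $F=D_j\circ\varphi-b_j$. By~\eqref{eq:agree} and Step 2, $F=O(e)$ at a set of at least $\gamma^{d+2}\kappa\theta^{-d}$ points of $B(r)$, at mutual distances at least $\theta r$. The derivatives of $F$ of order $\ell+1$ are bounded. So $u\mapsto F(ru)$ differs from a polynomial of degree at most $\ell$ by $O(r^{\ell+1})$ in $C^1(B(4))$. Lemma~\ref{lem:remez} now yields
\begin{equation}\label{eq:F}
F=O(r^{\ell+1})\qquad\text{and}\qquad\nabla F=O(r^\ell)\qquad\text{on }B(4r).
\end{equation}
This proves (a).

\emph{Step 4: the eikonal equation forces the metric.}
Fix $u\in B(4r)$. Let $J$ be the Jacobian matrix of $\varphi$ at $u$, and for $j\in K$ put $\omega_j=(\nabla D_j)(\varphi(u))$. By~\eqref{eq:F}, $\nabla b_j(u)=J^\top\omega_j+O(r^\ell)$. The definition of a model and~\eqref{eq:basic} give
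\[
\omega_j^\top JH(u)J^\top\omega_j=1+O(r^\ell),\qquad \omega_j^\top G(\varphi(u))\,\omega_j=1 .
\]
So the quadratic form $Q=JH(u)J^\top-G(\varphi(u))$ satisfies $Q(\omega_j)=O(r^\ell)$ for all $j\in K$.

Since $|K|>\gamma m$, condition (R2) provides $j\in K$ with $|Q(v_j)|\ge\|Q\|/L$. As $\omega_j=v_j+O(r)$, we get $|Q(\omega_j)|\ge\|Q\|/(2L)$. Therefore $\|Q\|=O(r^\ell)$. Both $H$ and $G\circ\varphi$ are $I+O(r)$, so $JJ^\top=I+O(r)$. Inverting the relation $JHJ^\top=G+O(r^\ell)$ gives (b).

\emph{Step 5: radial distances.}
Because $H(u)u=u$, the segment from $0$ to $u$ has length $|u|$ in the metric $H^{-1}$. With (b), this gives the upper bound in (c).

For the same reason, the function $|u|$ has unit gradient in this metric. So every path from $0$ to a point $u'$ has $H^{-1}$-length at least $|u'|$. The Jacobian of $\varphi$ stays within $O(r)$ of a fixed orthogonal matrix on the convex set $B(4r)$, so $\varphi$ is an embedding. Lift a minimising geodesic from $\varphi(0)$ to $\varphi(u)$ through $\varphi$, starting at $0$. The geodesic has length at most $2r$, so by (b) the lift stays in $B(3r)$. The lift therefore exists up to the end of the geodesic, and it ends at $u$ by injectivity. Applying (b) again gives the lower bound in (c).
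\end{proof}

\subsection{Metric denoising below one quarter}

Assume now that $\eta\le1/4-2\gamma$, which implies the hypothesis of Lemma~\ref{lem:rigid}. We first find neighbours by comparing rows. Let $\med(p,q)$ be the $\lceil m/2\rceil$-th smallest of the numbers $|a(p,j)-a(q,j)|$.

\begin{lemma}\label{lem:med}
For all $p,q\in P$ we have $d_M(p,q)/L-2s\le\med(p,q)\le d_M(p,q)+2s$.
\end{lemma}

\begin{proof}
Both rows are accurate at $(1/2+4\gamma)m$ indices or more. At these indices the difference is at most $d_M(p,q)+2s$. By (R3), at all but $\gamma m$ of them it is at least $d_M(p,q)/L-2s$. So each bound holds for more than half of all indices.
\end{proof}

This determines distances only up to a factor $L$. Patches remove that factor. Below, $C_0$ is a large enough constant.

\begin{algorithm}{Metric denoising algorithm}
\begin{enumerate}
\item For each $p\in P$, compute $V_p=\{q\in P:\med(p,q)\le r/(2L)\}$.
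\item Greedily choose a set $W_p$ of $N$ sensors in $V_p$ whose pairwise values of $\med$ exceed $3\theta r$.
\item For each $q\in V_p\setminus\{p\}$, find a patch on $W_p$ whose model also places $p$ at $0$ and $q$ at some $u\in B(r)$. Compute $|u|$ to within $r^{\ell+1}$, add $C_0r^{\ell+1}$, and join $p$ to $q$ by an edge of this length.
\item Return the shortest-path metric $\hat d$ of the resulting graph.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:quarter}
Under the standing assumptions, if $\eta\le1/4-2\gamma$, then the algorithm returns a metric $\hat d$ with
\[
d_M(p,q)\le\hat d(p,q)\le d_M(p,q)+O(r^\ell)\qquad\text{for all }p,q\in P .
\]
It is deterministic and uses $O(n^3+n^2m^{O(1)}\log n)$ operations on real numbers.
\end{theorem}

\begin{proof}
\emph{Every step can be carried out.}
By Lemma~\ref{lem:med}, $V_p$ contains all sensors within distance $r/(3L)$ of $p$, and only sensors within distance $r$. Run the greedy selection until it is maximal. Every point of $B_M(p,r/(4L))$ is within $\eps$ of a sensor of $V_p$, hence within $\eps+L(3\theta r+2s)\le4L\theta r$ of a selected sensor. By~\eqref{eq:pack}, at least $N$ sensors are selected. Their mutual distances exceed $3\theta r-2s\ge2\theta r$. Lemma~\ref{lem:exist} with $x=p$ shows that Step 3 has a solution.

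\emph{Every solution gives the right length.}
Take any solution of Step 3, and let $\varphi$ and $K$ be given by Lemma~\ref{lem:rigid}. At least $\alpha m$ indices $j$ satisfy $|D_j(q)-b_j(u)|\le2e$. The number of these that lie in $K$ is at least
\[
(2\alpha-2\gamma-1)m=(1-4\eta-4\gamma)m>\gamma m .
\]
For such $j$, part (a) gives $D_j(q)=D_j(\varphi(u))+O(r^{\ell+1})$. By (R3), $d_M(q,\varphi(u))=O(r^{\ell+1})$. In the same way, $d_M(p,\varphi(0))=O(r^{\ell+1})$. Part (c) then gives
\[
|u|=d_M(p,q)+O(r^{\ell+1}).
\]
For large $C_0$, the length of each edge therefore exceeds the true distance, by an amount $O(r^{\ell+1})$. In particular $\hat d\ge d_M$.

\emph{Short paths exist.}
Put $\lambda=r/(4L)$. If $d_M(p,q)\le\lambda$, then $p$ and $q$ are joined by an edge. Otherwise, cut a minimising geodesic from $p$ to $q$ into $O(1/r)$ pieces with lengths in $[\lambda/2,\lambda]$. Let $z_i$ be the division points and $T_i$ the unit tangents there. Choose sensors $p_i=\exp_{z_i}\zeta_i$ with $|\zeta_i|\le\eps$, taking $\zeta_i=0$ at both ends. Consecutive sensors are within $r/(3L)$ of each other, so they are joined.

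The curvature is bounded by (R1). So the Hessian of $d_M$ on $M\times M$ is $O(1/r)$ at pairs whose distance is of order $r$. By the first variation formula,
\[
d_M(p_i,p_{i+1})\le d_M(z_i,z_{i+1})+\langle\zeta_{i+1},T_{i+1}\rangle-\langle\zeta_i,T_i\rangle+O(\eps^2/r).
\]
The inner products cancel when we sum over $i$. Hence $\hat d(p,q)\le d_M(p,q)+O(\eps^2/r^2+r^\ell)$, and $\eps^2/r^2\le r^\ell$ by~\eqref{eq:scale}.

Appendix~\ref{app:compute} shows that Step 3 takes $m^{O(1)}\log n$ operations per pair. The other steps take $O(n^2m+n^3)$.
\end{proof}

A \emph{sampled manifold} is a pair $(M,\mu)$, where $\mu$ is a probability measure with positive continuous density. A standard covering argument shows that $n$ independent draws from $\mu$ form an $\eps_n$-sample with probability $1-O(1/n)$, for some $\eps_n=O((\log n/n)^{1/d})$. In the next statement the constants depend on $M,\mu,\eta,\tau$.

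\begin{corollary}\label{cor:random}
Let $\eta<1/4$ and $\tau>0$. Let $P$ consist of $n$ independent draws from $\mu$, with $n$ large and $s$ small. All distances in $P$ can be recovered with error $O((s+\eps_n^2)^{1-\tau})$ in each of the following cases.
\begin{enumerate}
\item[(i)] The input is an $(\eta,s)$-table for $m$ independent beacons drawn from $\mu$. The probability of failure is $O(1/n)+O(\exp(-\Omega(m)))$, and for fixed $m$ the time is $O(n^3)$.
\item[(ii)] The input is a complete $(\eta,s)$-table. A randomised algorithm reads $O(n\log n)$ entries, takes time $O(n^3)$, and fails with probability $O(1/n)$.
\end{enumerate}
In both cases the table may depend arbitrarily on the points.
\end{corollary}

\begin{proof}
Choose $\gamma$ with $\eta+\gamma\le1/4-2\gamma$ and $\ell$ with $2/(\ell+2)\le\tau$, and put $r=(s+\eps_n^2)^{1/(\ell+2)}$. Part (i) follows from Theorem~\ref{thm:quarter} and Proposition~\ref{prop:random}.

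For (ii), keep $m=\lceil C\log n\rceil$ columns, chosen uniformly without replacement. The corresponding points are distributed as independent draws from $\mu$, so they are regular with probability $1-O(1/n)$. By Hoeffding's inequality and a union bound over the rows, the kept columns form an $(\eta+\gamma,s)$-table with probability $1-O(1/n)$.
\end{proof}

The error cannot be $o(s)$ even when $\eta=0$, since rescaling $M$ by the factor $1+s/\operatorname{diam}M$ changes no entry by more than $s$.

\section{Metric Noise beyond One Quarter}

\subsection{Coverings}

\begin{definition}
Two sampled manifolds $(M,\mu)$ and $(M',\mu')$ are \emph{$\eta$-confusable} if there are numbers $s_n\to0$, and couplings of $n$ independent draws from $\mu$ with $n$ independent draws from $\mu'$, with the following property. With probability not tending to $0$, one and the same table is a complete $(\eta,s_n)$-table for both samples. The \emph{decoding radius} of $(M,\mu)$ is the infimum of the $\eta$ for which it is $\eta$-confusable with some $(M',\mu')$ such that $M'$ is not isometric to $M$.
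\end{definition}

\begin{proposition}\label{prop:cover}
Let $F:M'\to M$ be a Riemannian covering of degree $k$, and let $\mu'$ be the lift of $\mu$ that gives the $k$ sheets equal weight. Then $(M,\mu)$ and $(M',\mu')$ are $\eta$-confusable for every $\eta>(k-1)/(2k)$. Any two sampled manifolds are $\eta$-confusable for every $\eta>1/2$. In both cases this holds with $s_n=0$, with symmetric tables, and with probability tending to $1$.
\end{proposition}

\begin{proof}
Draw $X_i'$ from $\mu'$ and put $X_i=F(X_i')$. Given $x'\in M'$ and $y\in M$, at least one of the $k$ lifts of $y$ is at distance $d_M(F(x'),y)$ from $x'$. So, given $X_i'$, the events $d_{M'}(X_i',X_j')=d_M(X_i,X_j)$ for $j\neq i$ are independent, and each has probability at least $1/k$.

For each unordered pair, toss a fair coin to decide which of the two distances to enter. Given $X_i'$, the entries of row $i$ are wrong for $M$ independently, each with probability at most $(1-1/k)/2$. The same is true for $M'$. Hoeffding's inequality and a union bound finish the proof. For two arbitrary manifolds, use independent samples and the same coins.
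\end{proof}

Taking $k=2$ shows that the constant $1/4$ in Section~\ref{sec:metric} is optimal. For $\eta>1/4$, no procedure can tell the projective plane from the sphere, or a surface of genus two from its double cover of genus three. The Betti numbers of the latter pair differ, so the diagrams of a constant function on these two surfaces are at infinite bottleneck distance.

\subsection{The exact decoding radius}

For most metrics, coverings are the only obstruction. Let $S$ be the scalar curvature and $\Delta$ the Laplacian of $g$, and put
\[
\Phi_g=(S,\Delta S,\dots,\Delta^{2d}S):M\to\R^{2d+1}.
\]
We call $g$ \emph{asymmetric} if $\Phi_g$ is an embedding. On every $M$, the asymmetric metrics are open and dense in the $C^\infty$ topology (Proposition~\ref{prop:generic}).

\begin{theorem}\label{thm:radius}
Let $(M,\mu)$ be a sampled manifold. Let $k$ be the least finite index of a proper subgroup of $\pi_1(M)$. If there is no such subgroup, read $(k-1)/(2k)$ as $1/2$.
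\begin{enumerate}
\item[(a)] The decoding radius lies between $1/4$ and $(k-1)/(2k)$.
\item[(b)] If $g$ is asymmetric, the decoding radius equals $(k-1)/(2k)$. More precisely, if $(M',\mu')$ is $\eta$-confusable with $(M,\mu)$ and $\eta<1/2$, then $M'$ is a Riemannian covering of $M$ of degree at most $1/(1-2\eta)$.
\end{enumerate}
\end{theorem}

The proof rests on an exact counterpart of Lemma~\ref{lem:rigid}.

\begin{lemma}\label{lem:limit}
Let $(M,\mu)$ and $(M',\mu')$ be $\eta$-confusable with $\eta<1/2$. Then they have the same dimension, and there is a probability measure $\pi$ on $M\times M'$, with marginals $\mu$ and $\mu'$, such that:
\begin{enumerate}
\item[(a)] for every $z=(x,x')$ in the support of $\pi$, the set $A(z)=\{(y,y'):d_M(x,y)=d_{M'}(x',y')\}$ has $\pi$-measure at least $1-2\eta$;
\item[(b)] for $\pi$-almost every $(x,x')$, there is a local diffeomorphism $\varphi$ with $\varphi(x')=x$ such that $\varphi^*g-g'$ vanishes to infinite order at $x'$.
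\end{enumerate}
\end{lemma}

\begin{proof}
Along a subsequence of $n$, choose outcomes that admit a common table and whose empirical measures tend to $\mu$ and $\mu'$. Along a further subsequence, the empirical measures of the pairs $(X_i,X_i')$ converge weakly to some $\pi$.

In each row, the two true distances differ by at most $2s_n$ at a fraction at least $1-2\eta$ of the entries. Every $z=(x,x')$ in the support of $\pi$ is a limit of sample pairs. So for each $t>0$, the closed set $\{(y,y'):|d_M(x,y)-d_{M'}(x',y')|\le t\}$ eventually has empirical measure at least $1-2\eta$. Its $\pi$-measure is therefore at least $1-2\eta$. Letting $t\to0$ gives (a).

Let $d,d'$ be the dimensions, and let $\bar d$ be the larger. Draw an infinite independent sequence $(y_j,y_j')$ from $\pi$, and let $D_j,D_j'$ be the corresponding distance functions. Fix $z=(x,x')$ in the support. Almost surely, infinitely many terms lie in $A(z)$. These terms are independent draws from $\pi$ conditioned on $A(z)$, a law whose two marginals are absolutely continuous. In polar coordinates, the directions in which they are seen from $x$ and from $x'$ thus have absolutely continuous laws. So almost surely the first $\bar d(\bar d+1)/2$ of these terms, listed in order, satisfy three conditions:
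\begin{itemize}
\item the $D_j$ are smooth near $x$, and the $D_j'$ are smooth near $x'$;
\item the first $d$ of the $D_j$ form a chart $\psi$ near $x$, and the first $d'$ of the $D_j'$ form a chart $\psi'$ near $x'$;
\item no nonzero quadratic form vanishes on all the differentials of the $D_j$ at $x$.
\end{itemize}
By Fubini's theorem, we can fix one sequence for which this holds at $\pi$-almost every $z$. The three conditions are open. Using countable bases of the topologies, we can therefore cover $\pi$-almost all of $M\times M'$ by countably many sets
\[
E=\{(x,x')\in U\times U':D_j(x)=D_j'(x')\text{ for all }j\in\mathcal J\}.
\]
Here $\mathcal J$ is finite, the three conditions hold for $\mathcal J$ throughout $U\times U'$, and $\psi,\psi'$ are charts on the open sets $U,U'$.

Suppose that $d'>d$. On $E$, the first $d$ coordinates of $\psi'(x')$ determine $x$, and hence determine the next coordinate smoothly. So $E$ projects into a hypersurface of $M'$, and $\pi(E)=0$. This cannot hold for all $E$. By symmetry, $d=d'$.

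Now $E$ is the graph of the local diffeomorphism $\varphi=\psi^{-1}\circ\psi'$ over a set $E'\subset U'$, on which $D_j\circ\varphi=D_j'$ for all $j\in\mathcal J$. A smooth function that vanishes on a set vanishes to infinite order at each density point of that set. Indeed, its lowest nonzero Taylor term would otherwise keep it nonzero on a small open cone.

At a density point of $E'$, the functions $D_j\circ\varphi$ and $D_j'$ thus have the same differential. This covector has unit length for both $\varphi^*g$ and $g'$. The third condition then forces $\varphi^*g=g'$ at that point. This holds almost everywhere on $E'$, so $\varphi^*g-g'$ vanishes to infinite order at the density points of $E'$. As $\mu'$ is absolutely continuous, (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
A subgroup of index $k$ gives a connected covering of degree $k$. Its volume is $k\vol M$, so it is not isometric to $M$. The upper bound in (a) now follows from Proposition~\ref{prop:cover}.

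Suppose that $M$ and $M'$ are $\eta$-confusable with $\eta<1/4$. They have the same dimension by Lemma~\ref{lem:limit}. By Proposition~\ref{prop:random}, with probability tending to $1$ both samples are regular lists of beacons with the same parameters. Apply Theorem~\ref{thm:quarter} to a common table, with scales $r_n\to0$. Its output approximates both manifolds, so their Gromov--Hausdorff distance is zero. They are therefore isometric, which proves (a).

For (b), take $\pi$ from Lemma~\ref{lem:limit}. For almost every $(x,x')$ we have
\[
\Phi_{g'}(x')=\Phi_g(x)\qquad\text{and}\qquad \mathrm d\Phi_{g'}=\mathrm d\Phi_g\circ\mathrm d\varphi\quad\text{at }x',
\]
where $\mathrm d\varphi$ is a linear isometry at $x'$. Since $\mu'$ has full support, $\Phi_{g'}(M')\subset\Phi_g(M)$. As $\Phi_g$ is an embedding, $F=\Phi_g^{-1}\circ\Phi_{g'}$ is a smooth map from $M'$ to $M$, and its graph is the support of $\pi$. Its differential is an isometry almost everywhere, hence everywhere. So $F$ is a Riemannian covering. Let $k'$ be its degree.

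Fix $x\in M$, with lifts $x'_1,\dots,x'_{k'}$. By Lemma~\ref{lem:limit}(a), each of the sets
\[
\{y'\in M':d_{M'}(x_i',y')=d_M(x,F(y'))\}
\]
has $\mu'$-measure at least $1-2\eta$. For almost every $y'$ there is only one minimising geodesic from $F(y')$ to $x$. Such a point $y'$ lies in the $i$-th set only if the lift of this geodesic from $y'$ ends at $x_i'$. So the sets are disjoint up to measure zero, and $k'(1-2\eta)\le1$. If $\eta<(k-1)/(2k)$, this forces $k'<k$, and so $k'=1$.
\end{proof}

\subsection{Metric denoising below one half}

A nontrivial covering of $M$ is never asymmetric. So if the unknown manifold is promised to be asymmetric, the ambiguity disappears for all $\eta<1/2$. Lemma~\ref{lem:rigid} turns this into an algorithm. The median no longer finds neighbours, so we assemble the patches according to their curvature.

\begin{theorem}\label{thm:half}
Make the standing assumptions with $\ell=4d+4$ and $\eta\le1/2-\sqrt\gamma$. Suppose that $|\Phi_g(x)-\Phi_g(x')|\ge d_M(x,x')/L$ for all $x,x'\in M$. Then a deterministic algorithm computes, in $(nm)^{O(1)}$ operations, a finite metric space at Gromov--Hausdorff distance $O(\sqrt r)$ from $M$.
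\end{theorem}

Every asymmetric metric satisfies the hypothesis on $\Phi_g$ for some $L$. Together with Proposition~\ref{prop:random}, the theorem therefore covers every $\eta<1/2$, and this range is optimal by Proposition~\ref{prop:cover}. The output approximates $M$, but does not locate individual sensors.

\begin{proof}
For every set of $N$ sensors, test whether it carries a patch. If it does, create a vertex $v$. For one such patch, compute to within $O(r)$ the value $z_v$ and the Jacobian matrix $\Lambda_v$ of $\Phi_{H^{-1}}$ at $0$ (Appendix~\ref{app:compute}). Join $v$ and $v'$ if $|z_v-z_{v'}|\le\sqrt r$. Give this edge the length $|\Lambda_v^+(z_{v'}-z_v)|+C_1r$, where $\Lambda_v^+$ is the pseudo-inverse and $C_1$ is a large constant. Return the shortest-path metric.

For the analysis, let $\varphi_v$ be given by Lemma~\ref{lem:rigid}, and put $x_v=\varphi_v(0)$. The tensor $\varphi_v^*g-H^{-1}$ is $O(r^\ell)$ on $B(4r)$ and has bounded derivatives of order $\ell$. Its Taylor polynomial of degree $\ell-1$ is then also $O(r^\ell)$ on $B(4r)$. So its derivatives of order $i<\ell$ at $0$ are $O(r^{\ell-i})$. The map $\Phi$ and its differential involve at most $4d+3=\ell-1$ derivatives of the metric. Hence
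\[
z_v=\Phi_g(x_v)+O(r),\qquad \Lambda_v=\mathrm d\Phi_g(x_v)\circ\mathrm d\varphi_v(0)+O(r).
\]
Here $\mathrm d\varphi_v(0)$ is an isometry up to $O(r^\ell)$. The singular values of $\mathrm d\Phi_g$ are at least $1/L$, so $\Lambda_v$ is injective and $\|\Lambda_v^+\|=O(1)$.

If $v$ and $v'$ are joined, then $x_{v'}=\exp_{x_v}\zeta$ with $|\zeta|=O(\sqrt r)$. The second derivatives of $\Phi_g$ are bounded by (R1), so $z_{v'}-z_v=\mathrm d\Phi_g(x_v)\zeta+O(r)$. It follows that $|\Lambda_v^+(z_{v'}-z_v)|=d_M(x_v,x_{v'})+O(r)$. Each edge length thus exceeds the true distance, by an amount $O(r)$. Conversely, $v$ and $v'$ are joined whenever $d_M(x_v,x_{v'})\le c_1\sqrt r$, for a small constant $c_1$.

Let $x\in M$. By~\eqref{eq:pack}, a maximal $2\theta r$-separated set of sensors in $B_M(x,r)$ has at least $N$ elements. Any $N$ of them carry a patch by Lemma~\ref{lem:exist}. Whichever patch the algorithm chooses on them, Lemma~\ref{lem:rigid} gives $d_M(x,x_v)=O(r)$. So the points $x_v$ form an $O(r)$-sample of $M$.

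Finally, cut a minimising geodesic between two of these points into $O(1/\sqrt r)$ pieces of length at most $c_1\sqrt r/2$. Move each interior division point to a nearby $x_v$. This gives a path in the graph whose length exceeds that of the geodesic by $O(\sqrt r)$.
\end{proof}

\section{Scalar Field Topology Inference under Metric and Functional Noise}

We return to $\eta\le1/4-2\gamma$, and write $\nu=O(r^\ell)$ for the error bound of Theorem~\ref{thm:quarter}. Let $f:M\to\R$ be $c$-Lipschitz, and let $\tilde f:P\to\R$ be the observed values. Call a sensor $q$ \emph{valid} if $|\tilde f(q)-f(q)|\le\xi$. In the spirit of~\cite{BCDFOW}, we ask for a local majority of valid sensors at some radius $\rho>\nu$:
\begin{equation}\label{eq:func}
\forall p\in P,\quad\#\{\text{valid sensors in }B_M(p,\rho-\nu)\}>\#\{\text{invalid sensors in }B_M(p,\rho)\}.
\end{equation}
This condition concerns the true neighbourhoods, which the table hides.

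\begin{algorithm}{Combined algorithm}
\begin{enumerate}
\item Compute $\hat d$ with the metric denoising algorithm.
\item Let $\hat f(p)$ be a median of $\tilde f$ over $\{q\in P:\hat d(p,q)<\rho\}$.
\item Return $\Dgm_{\delta,\delta'}(\hat d,\hat f)$ for $\delta=2\eps+\nu$ and $\delta'=4\eps+3\nu$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:combined}
Under the hypotheses of Theorem~\ref{thm:quarter}, the Rips diagrams of $(P,\hat d)$ and $M$ are at bottleneck distance at most $2\eps+\nu$. If also~\eqref{eq:func} holds and $\delta'<\varrho(M)$, then
\[
d_B(\Dgm f,\Dgm_{\delta,\delta'}(\hat d,\hat f))\le\xi+c\,(\rho+4\eps+3\nu).
\]
\end{theorem}

\begin{proof}
The correspondence $\{(x,p):d_M(x,p)<\eps\}$ has distortion at most $2\eps+\nu$. The first claim follows from the stability of Rips diagrams.

The set in Step 2 contains $P\cap B_M(p,\rho-\nu)$ and is contained in $B_M(p,\rho)$. By~\eqref{eq:func}, a strict majority of its members are valid, and their values are within $\xi+c\rho$ of $f(p)$. So $|\hat f-f|\le\xi+c\rho$ on $P$, and Theorem~\ref{thm:cgos} applies.
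\end{proof}

For example, take a random sample, $s=0$ and $\ell=3$, so that $\nu=o(\eps_n)$. Suppose that each sensor is invalid independently with a fixed probability less than $1/2$, and that the adversary chooses the invalid values. Chernoff's bound gives~\eqref{eq:func} with high probability when $\rho$ is a large constant times $(\log n/n)^{1/d}$. The error is then $\xi+O(c(\log n/n)^{1/d})$. This is the order that Theorem~\ref{thm:cgos} gives with no outliers at all, although almost a quarter of the distances and almost half of the values may be wrong.

\appendix

\section{Relation between the sampling condition and random beacons}

\begin{proposition}\label{prop:random}
For every sampled manifold $(M,\mu)$ and all $\ell,\gamma$, there is $L$ such that $m$ independent draws from $\mu$ are $(\ell,\gamma,L)$-regular with probability at least $1-L\exp(-\gamma^2m/2)$.
\end{proposition}

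\begin{proof}
Regularity is preserved when $L$ increases, and (R1) holds for large $L$ by compactness. We find finitely many compact sets, each of $\mu$-measure at least $1-\gamma/2$, such that (R2) and (R3) hold as soon as each set contains at least $(1-\gamma)m$ beacons. Hoeffding's inequality and a union bound then give the claim.

For (R2), fix a point $x_0$ and a quadratic form $Q_0$ of norm $1$ at $x_0$. The zeros of $Q_0$ form a null subset of the unit sphere. So for almost every $y$, the function $d_M$ is smooth near $(x_0,y)$, and $Q_0$ does not vanish on the gradient of $d_M(\cdot,y)$ at $x_0$. Choose a compact set of such $y$ with measure at least $1-\gamma/2$. The bounds in (R2) hold with a single constant for all $y$ in this set and all $(x,Q)$ near $(x_0,Q_0)$. The space of pairs $(x,Q)$ is compact, so finitely many such sets suffice. Let $L_0$ be the resulting constant.

For (R3), first let $x'=\exp_x(t\zeta)$ with $|\zeta|=1$. Apply (R2) to $Q(v)=\langle\zeta,v\rangle^2$. By Taylor's formula, all but $\gamma m$ indices satisfy $|D_j(x')-D_j(x)|\ge t/(2\sqrt{L_0})$, provided that $t$ is below some constant $t_0>0$.

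It remains to treat the compact set of pairs with $d_M(x,x')\ge t_0$. For such a pair, the bisector $\{y:d_M(x,y)=d_M(x',y)\}$ is null. Otherwise it would have a density point $y$ at which both distance functions are smooth, and their gradients would agree there. The minimising geodesics from $y$ to $x$ and to $x'$ would then have the same initial direction and the same length, giving $x=x'$.

Choose a compact set of measure at least $1-\gamma/2$ that misses the bisector. On this set, the difference of the two distances is bounded away from zero, uniformly for pairs near $(x,x')$. Again finitely many sets suffice.
\end{proof}

\section{Asymmetric metrics are generic}

Sunada~\cite{Sunada} showed that generic metrics have no local isometries. We need the following variant.

\begin{proposition}\label{prop:generic}
The metrics $g$ on $M$ for which $\Phi_g$ is an embedding form an open dense set in the $C^\infty$ topology.
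\end{proposition}

\begin{proof}
Openness holds because the embeddings of a compact manifold form a $C^1$-open set. For density, consider the metrics $\exp(2w)g$ with $w\in C^\infty(M)$. The $1$-jet of $\Phi$ at $x$ is a smooth function of the $(4d+3)$-jet of $w$ at $x$. We claim that this function is a submersion.

At any metric of the family, a variation $\dot w$ changes $S$ by $-2(d-1)\Delta\dot w-2S\dot w$. It therefore changes $\Delta^iS$ by $-2(d-1)\Delta^{i+1}\dot w$, plus terms of order at most $2i+1$ in $\dot w$. Take $\dot w$ to be a homogeneous polynomial in normal coordinates at $x$.
\begin{itemize}
\item With degree $2i+2$, we can change the value of $\Delta^iS$ at $x$ by any amount.
\item With degree $2i+3$, we can change its differential by any amount while fixing its value.
\end{itemize}
Neither choice affects the $1$-jets of $S,\dots,\Delta^{i-1}S$ at $x$. This triangular structure proves the claim.

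The $1$-jets of maps to $\R^{2d+1}$ with non-injective differential form a finite union of submanifolds of codimension at least $d+2>d$. The condition $\Phi(x)=\Phi(x')$ has codimension $2d+1>2d$. By the jet and multijet transversality theorems~\cite[Chapter II, \S4]{GG}, $\Phi$ is an injective immersion for a residual set of $w$.
\end{proof}

\section{Computing patches}\label{app:compute}

We count arithmetic operations and comparisons on real numbers. We use two standard facts~\cite{BPR}. First, quantifiers can be eliminated from a first-order formula of constant size in a constant number of operations. Second, the sign conditions realised by $O(m)$ polynomials of bounded degree in a bounded number of variables can be listed in $m^{O(1)}$ operations.

A search for a patch involves at most $N+2$ rows. Let $Z$ be the vector of the coefficients of $H$ and of the positions assigned to these rows. It has constant dimension. For an index $j$ and a subset $T$ of the rows, consider the statement
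\begin{quote}
there is a polynomial $b_j$, admissible for $H$, with $|a(p,j)-b_j(u_p)|\le e$ for all $p\in T$.
\end{quote}
This is a formula of constant size in $Z$. So it is a Boolean combination of $O(1)$ polynomial inequalities in $Z$.

List the realisable sign conditions of all these polynomials, together with those expressing the constraints on $H$ and on the positions. Each sign condition tells us which subsets $T$ are available for each $j$. It remains to pick one available subset for each $j$ so that every row is covered at least $(1-\eta-\gamma)m$ times. Dynamic programming over $j$ decides this, with the vector of cover counts as its state. There are at most $(m+1)^{N+2}$ states. So the existence of a solution is decided in $m^{O(1)}$ operations.

We may add range constraints on the coordinates of $Z$ and repeat the test. By bisection, $O(\log(1/r))$ tests locate the vector $Z$ of some solution to within any fixed power of $r$. This gives $|u|$ in Theorem~\ref{thm:quarter}. It also gives $z_v$ and $\Lambda_v$ in Theorem~\ref{thm:half}, since these are polynomials in the coefficients of $H$. Finally, an $\eps$-sample has $n=\Omega(\eps^{-d})$ points and $r\ge\eps$, so $\log(1/r)=O(\log n)$.

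\end{document}
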